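\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\title[Nearly tight bounds for minimal Ramsey graphs]{Nearly tight bounds on the minimum degree\\ of minimal Ramsey graphs for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_r(K_k)$ be the least minimum degree of a graph that is minimal subject to containing a monochromatic $K_k$ in every $r$-colouring of its edges. We prove that
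\[c\,k^2r^2/\ln^2 k\le s_r(K_k)\le Ck^2r^2\ln^2(kr)\]
for all $r\ge2$ and $k\ge3$, where $c,C>0$ are absolute constants. The upper bound confirms a conjecture of Bamberg, Bishnoi and Lesgourgues, and the lower bound shows that the conjectured bound is tight up to logarithmic factors. We also prove that $s_r(K_k)=\Theta(r^2\ln r)$ for every fixed $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\to(H)_r$ if, however the edges of the graph $G$ are coloured with $r$ colours, some copy of $H$ is monochromatic. If $G$ has this property and none of its proper subgraphs does, then $G$ is \emph{$r$-Ramsey minimal for $H$}. Let $\mathcal M_r(H)$ be the family of such graphs. This paper concerns the parameter
\[s_r(H)=\min\{\delta(G):G\in\mathcal M_r(H)\},\]
where $\delta(G)$ is the minimum degree of $G$.

Burr, Erd\H os and Lov\'asz \cite{BEL} introduced this parameter and showed that $s_2(K_k)=(k-1)^2$. The case of more colours was taken up by Fox, Grinshpun, Liebenau, Person and Szab\'o \cite{FGLPS}, who proved that for fixed $k$ the function is $r^2$ up to a polylogarithmic factor. Their lower bound for triangles was matched by Guo and Warnke \cite{GW}, so that $s_r(K_3)=\Theta(r^2\ln r)$. When $k$ is large compared with $r$, the following bound is known \cite{HRS}.

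\begin{thm}[H\`an, R\"odl, Szab\'o]\label{thm:HRS}
If $k$ is sufficiently large and $r<k^2$, then $s_r(K_k)=O(k^2r^3\ln^2k\ln^3r)$.
\end{thm}

For unrestricted $k$ and $r$, Fox et al.\ obtained the bound $O(k^6r^3)$, which Bishnoi and Lesgourgues \cite{BL} sharpened to $O(k^3r^3\ln^3k)$. Bamberg, Bishnoi and Lesgourgues \cite{BBL} used generalised quadrangles to prove that $s_r(K_k)=O(k^5r^{5/2})$, and predicted that both exponents can be lowered to $2$.

\begin{conj}[Bamberg, Bishnoi, Lesgourgues]\label{conj:BBL}
There is a polynomial $f$ such that $s_r(K_k)\le k^2r^2f(\ln k,\ln r)$ for all $r,k\ge2$.
\end{conj}

The strongest results towards this conjecture are those of \cite{AMSV}.

\begin{thm}[Attwa, Mattheus, Szab\'o, Verstra\"ete]\label{thm:AMSV}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $k$ and $r$ are sufficiently large and $k\le r\log^2r$, then
\[s_r(K_k)\le2^{400}k^2r^{2+30/k}\log^{20}r\log^{20}k.\]
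\item For each $k\ge3$ there is a $C_k$ such that $s_r(K_k)\le C_kr^2\log^2r$ for all $r\ge2$.
\item For $k,r\ge3$ we have $s_r(K_k)=\Omega(kr^2)$.
\end{enumerate}
\end{thm}

These results leave Conjecture \ref{conj:BBL} open when, for instance, $r\approx\sqrt k$ or $k\approx\sqrt{\ln r}$. Our main theorem proves it in full.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that $s_r(K_k)\le Ck^2r^2\ln^2(kr)$ for all $r\ge2$ and $k\ge3$.
\end{thm}

Besides Theorem \ref{thm:AMSV}(iii), a lower bound of $\Omega(k^2r)$ follows from the work of Dam\'asdi et al.\ \cite{DKMTWZ}. As pointed out in \cite{AMSV}, a lower bound that is nearly quadratic in both variables has been missing. We supply one, so that $s_r(K_k)$ is now determined up to a polylogarithmic factor for all $k$ and $r$.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that $s_r(K_k)\ge ck^2r^2/\ln^2k$ for all $r\ge2$ and $k\ge3$.
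\end{thm}

For example, $s_k(K_k)$ was known to lie between $\Omega(k^3)$ and $O(k^4\ln^{40}k)$, and we place it between $\Omega(k^4/\ln^2k)$ and $O(k^4\ln^2k)$. For fixed $k$ we close the logarithmic gap as well, which extends the theorem of Guo and Warnke to all cliques.

\begin{thm}\label{thm:fixed}
There is an absolute constant $C$ such that $s_r(K_k)\le Ck^3r^2\ln k\ln r$ for all $r\ge2$ and $k\ge3$. Consequently, $s_r(K_k)=\Theta(r^2\ln r)$ for every fixed $k\ge3$.
\end{thm}

Only the upper bound in Theorem \ref{thm:fixed} is new. The matching lower bound follows from known results, as we recall in Section \ref{sec:background}.

Like our predecessors, we work with the \emph{$r$-colour $k$-clique packing number} $P_r(k)$. This is the least size of a set $V$ carrying pairwise edge-disjoint $K_{k+1}$-free graphs $G_1,\dots,G_r$ such that, for every partition $V=V_1\cup\dots\cup V_r$ (empty parts allowed), some $G_i[V_i]$ contains a $K_k$.

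\begin{lemma}[{\cite[Theorem 1.5]{FGLPS}}]\label{lem:packing}
If $r,k\ge2$, then $s_r(K_{k+1})=P_r(k)$.
\end{lemma}

The next section collects our tools. In Section \ref{sec:plane} we bound $P_r(k)$ when $k\ln k$ is at least of order $\ln r$, using an affine plane with shortened lines. In Section \ref{sec:small} we treat smaller $k$ by packing graphs of a kind recently constructed by Morris, Sahasrabudhe and Verstra\"ete \cite{MSV}, and we deduce Theorems \ref{thm:main} and \ref{thm:fixed}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\section{Background}\label{sec:background}

We write $[k]=\{1,\dots,k\}$, and call a set of vertices \emph{$K_k$-free} if it induces a $K_k$-free graph. Both of our upper bounds use the following observation, which is proved by looking at a largest part of the partition.

\begin{lemma}[{\cite[Lemma 4.1]{FGLPS}}]\label{lem:density}
Let $G_1,\dots,G_r$ be pairwise edge-disjoint $K_{k+1}$-free graphs on the same $n$ vertices. If every set of at least $n/r$ vertices contains a $K_k$ in each $G_i$, then $P_r(k)\le n$.
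\end{lemma}

Let $q$ be a prime and let $H\subseteq\FF_q$ have size $h\ge2$. The \emph{truncated affine plane} has point set $\calP=H\times\FF_q$, and its line set $\calL$ consists of the $q^2$ sets $\{(x,ax+b):x\in H\}$ with $a,b\in\FF_q$. Each line has $h$ points, each point is on $q$ lines, and two points are on at most one common line. We need a standard second moment estimate.

\begin{lemma}\label{lem:variance}
If $U\subseteq\calP$ has size $\lambda q>0$, then at most $4q^2/\lambda$ lines contain fewer than $\lambda/2$ points of $U$.
\end{lemma}

\begin{proof}
Let $Y=|U\cap\ell|$ for a uniformly random $\ell\in\calL$. Then $\EE Y=\lambda$ and $\EE[Y(Y-1)]\le\lambda^2$, so $Y$ has variance at most $\lambda$. Now apply Chebyshev's inequality.
\end{proof}

We use two further probabilistic facts. The first is the Chernoff bound: a binomial random variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. The second is a consequence of negative association \cite{DubR}. If balls are placed in bins independently, not necessarily with the same distribution, then for every set $J$ of bins
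\begin{equation}\label{eq:NA}
\PP(\text{all bins in $J$ are non-empty})\le\prod_{j\in J}\PP(\text{bin $j$ is non-empty}).
\end{equation}

Finally, the lower bound in Theorem \ref{thm:fixed} rests on \cite[Corollary 2]{JMRS}.

\begin{thm}[Joret, Micek, Reed, Smid]\label{thm:JMRS}
The vertices of any graph of order $n\ge2$ can be coloured with $O(\sqrt{n/\ln n})$ colours so that no maximal clique with at least two vertices is monochromatic.
\end{thm}

As noted in \cite{MSV}, it follows that for $k\ge2$ every $K_{k+1}$-free graph of order $n$ has a $K_k$-free set of size $\Omega(\sqrt{n\ln n})$. The colour-by-colour argument of \cite{FGLPS} then gives the following.

\begin{cor}\label{cor:knownlower}
For $r,k\ge2$ we have $P_r(k)=\Omega(r^2\ln r)$.
\end{cor}

\begin{proof}
Let $G_1,\dots,G_r$ witness $P_r(k)=n$. For $i=1,\dots,r$ in turn, remove a largest set $V_i$ of remaining vertices that is $K_k$-free in $G_i$. Some vertex survives all $r$ steps. For each $j\ge1$, the number of remaining vertices lies in $[2^j,2^{j+1})$ for only $O(\sqrt{2^j/j})$ steps. Summing over $j$ gives $r=O(\sqrt{n/\ln n})$, and the result follows.
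\end{proof}

\section{Packing subgeometries of an affine plane}\label{sec:plane}

The idea of placing random complete $k$-partite graphs on the lines of a geometry is due to Dudek and R\"odl \cite{DR}. It was applied to random sets of lines of a plane in \cite{W,DRR}, and to the packing problem in \cite{FGLPS,HRS}. We follow this scheme in a truncated plane, where the length of the lines can be chosen separately from their number. With the right choice, a point off a line is not adjacent to all $k$ parts of that line, and no edges have to be deleted.

\begin{thm}\label{thm:large}
There is a constant $k_0$ such that if $k\ge k_0$, $r\ge2$ and $k\ln k\ge200\ln(kr)$, then $P_r(k)\le10500\,k^2r^2\ln^2(kr)$.
\end{thm}

Throughout this section we assume these hypotheses, with $k_0\ge400$ sufficiently large. Put
\[\Lambda=\ln(kr),\quad\lambda=\lceil4k\ln k\rceil,\quad h=r\lambda,\quad t=\lfloor k^{1/4}\rfloor,\quad Q=\frac{1050\,kr\Lambda^2}{\ln k}.\]
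Choose a prime $q\in[Q,2Q]$ by Bertrand's postulate. Since $h\le5rk\ln k\le q$, there is a truncated plane $(\calP,\calL)$ with these parameters. Its number of points $n=hq$ satisfies $n\le10500\,k^2r^2\Lambda^2$ and $n\le q^2\le e^{3\Lambda}$. Let $M=\lceil20kq\Lambda\rceil$, $\rho=M/q^2$ and $\tau=\rho h/k$. Then
\begin{equation}\label{eq:rho}
\rho\le\frac{21k\Lambda}{q}\le\frac{\ln k}{50r\Lambda}\le\frac1{50r},\qquad\tau\le\frac{\ln^2k}{10\Lambda}\le\frac{\ln k}{10}.
\end{equation}

Choose pairwise disjoint sets $\calL_1,\dots,\calL_r\subseteq\calL$, each of size $M$, uniformly at random. Independently, choose for every $\ell\in\calL$ a uniformly random labelling $\chi_\ell\colon\ell\to[k]$. Two points are adjacent in $G_i$ if they lie on a line $\ell\in\calL_i$ and have different labels under $\chi_\ell$. The graphs $G_i$ are pairwise edge-disjoint. In the next three lemmas we fix $i$, so that $\calL_i$ is a uniformly random $M$-subset of $\calL$.

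\begin{lemma}\label{lem:rich}
With probability at least $1-e^{-2\Lambda}$, every set of $n/r$ points contains a $K_k$ in $G_i$.
\end{lemma}

\begin{proof}
Fix a set $U$ of size $n/r=\lambda q$, and reveal the lines of $\calL_i$ one at a time together with their labellings. By Lemma \ref{lem:variance}, at most $q^2/k$ lines contain fewer than $\lambda/2$ points of $U$. As $M\le q^2/2$, the next line is one of these with conditional probability at most $2/k$. If it is not, then some label is missing from its intersection with $U$ with probability at most $ke^{-\lambda/(2k)}\le1/k$. If no label is missing, then $U$ contains a $K_k$.

Thus $U$ is $K_k$-free with probability at most $(3/k)^M\le k^{-M/2}\le k^{-10kq\Lambda}$. There are at most $(er)^{\lambda q}\le k^{5kq\Lambda}$ choices for $U$, so a union bound completes the proof.
\end{proof}

Say that a point $v\notin\ell$ \emph{sees} the label $j$ on $\ell$ if some line of $\calL_i$ joins $v$ to a point $p\in\ell$ with $\chi_\ell(p)=j$.

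\begin{lemma}\label{lem:sees}
With probability at least $1-e^{-2\Lambda}$, for every line $\ell$, every point $v\notin\ell$ sees fewer than $k-t$ labels on $\ell$.
\end{lemma}

\begin{proof}
Suppose first that each line is instead put into $\calL_i$ independently with probability $\rho$, and fix $v$ and $\ell$. The lines joining $v$ to different points of $\ell$ are different. So the points of $\ell$ act independently, and each shows any given label to $v$ with probability at most $\rho/k$. A given label is therefore seen with probability at most $1-(1-\rho/k)^h\le1-e^{-2\tau}$. We apply \eqref{eq:NA} with one bin for each label and an extra bin for the points not joined to $v$. The probability that $v$ sees at least $k-t$ labels is then at most
\[\xi=k^t\bigl(1-e^{-2\tau}\bigr)^{k/2}.\]
If $\Lambda\le\sqrt k$, we use $e^{-2\tau}\ge k^{-1/5}$ to get $\xi\le\exp(t\ln k-k^{4/5}/2)\le e^{-20\Lambda}$. If $\Lambda>\sqrt k$, then \eqref{eq:rho} gives $1-e^{-2\tau}\le2\tau\le k^{-1/3}$, and so $\xi\le k^{t-k/6}\le k^{-k/10}\le e^{-20\Lambda}$.

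There are at most $nq^2\le e^{6\Lambda}$ pairs $(v,\ell)$. To return to the original model we condition on $|\calL_i|=M$. Since $M$ is the most likely value of $|\calL_i|$, this multiplies probabilities by at most $q^2+1\le e^{4\Lambda}$, and the lemma follows.
\end{proof}

Call a set of $2t$ points \emph{scattered} if every two of its points lie on a line of $\calL$, and at least $(t-1)\sqrt t$ different lines arise in this way.

\begin{lemma}\label{lem:scattered}
With probability at least $1-e^{-2\Lambda}$, no scattered set is a clique of $G_i$.
\end{lemma}

\begin{proof}
Any $j$ given lines all belong to $\calL_i$ with probability at most $\rho^j\le r^{-j}$. Since $\Lambda\le2\ln k\ln r$, the expected number of scattered cliques is at most
\[n^{2t}r^{-(t-1)\sqrt t}\le\exp\left(6t\Lambda-\frac{(t-1)\sqrt t}{2\ln k}\,\Lambda\right)\le e^{-2\Lambda}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
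As $3re^{-2\Lambda}<1$, we can fix an outcome in which the conclusions of the three lemmas hold for every $i$. By Lemma \ref{lem:density}, it remains to show that each $G_i$ is $K_{k+1}$-free.

Suppose that $K$ is a clique of size $k+1$ in $G_i$, and let $\ell$ be a line containing as many points of $K$ as possible. The points of $K\cap\ell$ have distinct labels, so there is a point $v\in K\setminus\ell$. This point sees all those labels, and hence $|K\setminus\ell|>t$ by Lemma \ref{lem:sees}. We show that $K$ contains a scattered set, contradicting Lemma \ref{lem:scattered}.

If $|K\cap\ell|<t$, then every line has fewer than $t$ points of $K$. Since $t\binom{2t}2<k$, we can greedily choose $2t$ points of $K$ with no three on a line. They form a scattered set.

Otherwise, choose $A\subseteq K\cap\ell$ and $B\subseteq K\setminus\ell$, both of size $t$. For $a\in A$ let $y_a$ be the number of lines joining $a$ to a point of $B$. If $a\ne a'$, then a point of $B$ is determined by the lines joining it to $a$ and to $a'$, so $y_ay_{a'}\ge t$. Hence $y_a\ge\sqrt t$ for all but at most one $a\in A$. None of these lines is $\ell$, so none is counted for two points of $A$. Thus $A\cup B$ is scattered.
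\end{proof}

\section{The construction for small cliques}\label{sec:small}

\begin{thm}\label{thm:small}
There is a constant $r_0$ such that if $r\ge r_0$ and $2\le k\le\ln^2r$, then $P_r(k)\le2\cdot10^9\,k^3r^2\ln k\ln r$.
\end{thm}

Each graph in our packing is a variant of the graph of Morris, Sahasrabudhe and Verstra\"ete \cite{MSV}. They take unions of random complete $k$-partite graphs, as Gowers and Janzer \cite{GJ} did, and overlay two blow-ups of these by the method of Hefty, Horn, King and Pfender \cite{HHKP}. They also remark that, with extra work, the $K_k$-free sets of their graph can be bounded by $O(k^{3/2}\sqrt{n\ln k\ln n})$, which corresponds to our dependence on $k$. Our task is to fit $r$ such graphs on one vertex set. Along the way we give a short sampling argument (Lemma \ref{lem:sparse}) that bounds the number of pairs lost to deletions.

All asymptotic notation in this section is for $r\to\infty$, uniformly over $2\le k\le\ln^2r$. We start with new parameters:
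\begin{gather*}
b=\lceil r^{1/4}\rceil,\quad x=\left\lceil\frac{10^8k^3r\ln k\ln r}{b}\right\rceil,\quad u=bx,\quad n=10ru,\quad N=20rx,\\
\theta=\frac{12k\ln k}{u},\quad M=\left\lceil\frac{3u\ln r}{\ln k}\right\rceil,\quad d=\theta M,\quad h=\theta N,\quad\delta=r\theta d.
\end{gather*}
Then $u=r^{1+o(1)}$, $\theta=r^{-1+o(1)}$ and $N=r^{7/4+o(1)}$, while $x$ and $h$ are both $r^{3/4+o(1)}$. Moreover,
\begin{equation}\label{eq:params}
36k\ln r\le d\le37k\ln r,\qquad\frac{10^{-6}}k\le\delta\le\frac{10^{-5}}k,\qquad dh=20\delta x.
\end{equation}
We also set $m=\lfloor1/(160\delta)\rfloor+2$, so that $100\le m\le r^{o(1)}$.

Let $V$ be a set of $n$ \emph{vertices} and $\calP$ a set of $N$ \emph{points}. The two blow-ups are described by the following maps, as in \cite{MSV}.

\begin{lemma}\label{lem:maps}
There are maps $\pi_1,\pi_2\colon V\to\calP$, all of whose fibres have size at most $b$, such that every set of $10u$ vertices has a subset of size $u$ on which $\pi_1$ or $\pi_2$ is injective.
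\end{lemma}

\begin{proof}
Choose the maps independently and uniformly at random. A fibre has expected size $b/2$, so some fibre is too large with probability at most $2Ne^{-b/6}=o(1)$. If the second property fails, then there are $u$-sets $X_1,X_2\subseteq\calP$ with $|\pi_1^{-1}(X_1)\cap\pi_2^{-1}(X_2)|\ge10u$. This has probability at most
\[N^{2u}\binom n{10u}\Bigl(\frac uN\Bigr)^{20u}\le\Bigl(N^2(er)^{10}(u/N)^{20}\Bigr)^u=r^{-(3/2+o(1))u}=o(1).\qedhere\]
\end{proof}

Fix such maps. A random \emph{block} $B$ consists of $k$ independent \emph{parts} $B^1,\dots,B^k\subseteq\calP$, each containing every point independently with probability $\theta/k$. A point lies in $B$ if it lies in some part, which happens with probability at most $\theta$. For each $i\in[r]$ and $\sigma\in\{1,2\}$, let $\calB_{i,\sigma}$ be a sequence of $M$ random blocks, all $2rM$ blocks being independent. Let $\calB_\sigma$ be the family of all $rM$ blocks with second index $\sigma$.

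Given a family $\calB$ of blocks, two points are \emph{$\calB$-collinear} if they are equal or lie in a common block of $\calB$. They are \emph{$\calB$-close} if some point is $\calB$-collinear with both. In particular, collinear points are close.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the following hold for all $i$ and $\sigma$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Every point is $\calB_{i,\sigma}$-collinear with at most $4dh$ points.\label{P1}
\item Every set of $2x$ points contains at most $36\delta x^2$ unordered pairs of distinct $\calB_\sigma$-collinear points.\label{P2}
\item If $X\subseteq\calP$ and $|X|\le m$, then fewer than $8m$ points outside $X$ lie in two or more blocks of $\calB_{i,\sigma}$ that meet $X$.\label{P3}
\end{enumerate}
\end{lemma}

\begin{proof}
Except with probability at most $2rMe^{-h/3}+2rNe^{-d/3}=o(1)$, every block has at most $2h$ points and every point lies in at most $2d$ blocks of each $\calB_{i,\sigma}$. This gives \ref{P1}.

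For \ref{P2}, fix a set $X$ of $2x$ points and put $\mu=2\theta x=o(1)$. For a block $B$ let $Y=|B\cap X|$. Define $Z_B=\binom Y2$ if $Y\le2h$, and $Z_B=0$ otherwise. Then $Z_B/h\le Y$ and $\PP(Y=y)\le\mu^y/y!$. Using $e^z\le1+ze^z$, we get
\[\EE e^{Z_B/h}\le1+\frac1h\sum_{y\ge2}\binom y2\frac{(e\mu)^y}{y!}=1+\frac{(e\mu)^2e^{e\mu}}{2h}\le e^{4\mu^2/h}.\]
Since $4\mu^2rM=16\delta x^2$, Markov's inequality and \eqref{eq:params} give
\[\PP\Bigl(\sum_{B\in\calB_\sigma}Z_B>36\delta x^2\Bigr)\le e^{-20\delta x^2/h}=e^{-dx}\le r^{-72x}.\]
There are at most $N^{2x}\le r^{4x}$ choices for $X$. Together with the bound on the block sizes, this proves \ref{P2}.

Suppose that \ref{P3} fails for a given $i$ and $\sigma$, and put $t=8m$. Then we can choose a set $X$ of at most $m$ points, $t$ points outside $X$, and for each of the latter two blocks that contain it and meet $X$. Let $l\le2t$ be the number of different blocks chosen, and pick a point of $X$ in each. We have specified $2t+l$ different incidences between points and blocks, and these are independent events. So the probability of failure is at most
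\[\sum_{l=1}^{2t}N^mN^tM^ll^{2t}m^l\theta^{2t+l}\le2tN^m\bigl(4t^2m^2d^2N\theta^2\bigr)^t=r^{-(1/4+o(1))m},\]
where we used $N\theta^2=r^{-1/4+o(1)}$. As $m\ge100$, we may take a union bound over $i$ and $\sigma$.
\end{proof}

The next lemma is deterministic, and does not require $\pi_\sigma$ to be injective on $U$.

\begin{lemma}\label{lem:sparse}
Assume \ref{P1}--\ref{P3}. Let $U\subseteq V$ have size $u$, and let $i\in[r]$ and $\sigma\in\{1,2\}$. Among the ordered pairs $(v,v')\in U^2$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item at most $73\delta u^2$ have $\calB_\sigma$-collinear images under $\pi_\sigma$;
\item at most $5200\delta u^2$ have $\calB_{i,\sigma}$-close images under $\pi_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) List the vertices of $U$ fibre by fibre, and deal them cyclically into sets $U_1,\dots,U_b$ of size $x$. Then $\pi_\sigma$ is injective on each $U_a$. In each product $U_a\times U_{a'}$, at most $x\le\delta x^2$ pairs have equal images, and by \ref{P2} at most $72\delta x^2$ pairs have distinct collinear images. Now sum over the $b^2$ products.

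(ii) Here collinearity and closeness refer to $\calB_{i,\sigma}$. Let $p_1,\dots,p_m$ be the images of $m$ independent uniformly random vertices of $U$, and put $\beta=80\delta$. By \ref{P1}, the point $p_a$ is collinear with any given point with probability at most $4dhb/u=\beta$. Let $\varphi$ be the probability that $p_1$ and $p_2$ are close but not collinear. It suffices to show that $\varphi\le64\beta$, since $65\beta=5200\delta$.

For each unordered pair of points that are close but not collinear, fix a point collinear with both and call it their \emph{apex}. The apex is different from both points, and is joined to them by two different blocks. Call a pair of indices $\{a,a'\}$ \emph{isolated} if $p_a$ and $p_{a'}$ are close but not collinear, and no $p_c$ with $c\notin\{a,a'\}$ is collinear with their apex. Conditioning on $p_a$ and $p_{a'}$ shows that this happens with probability at least $\varphi(1-(m-2)\beta)\ge\varphi/2$.

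By definition, different isolated pairs have different apexes, and these apexes lie outside $\{p_1,\dots,p_m\}$. So by \ref{P3} there are always fewer than $8m$ isolated pairs. Taking expectations gives $\binom m2\varphi/2\le8m$, and hence $\varphi\le32/(m-1)\le64\beta$.
\end{proof}

We now define the graphs. Let $B\in\calB_{i,\sigma}$, and let $\calB_{<B}$ be the family of blocks that precede $B$ in $\calB_{i,\sigma}$. A point of $B$ is \emph{clean} if it lies in exactly one part of $B$ and is not $\calB_{<B}$-collinear with any other point of $B$. A pair $(v,v')\in V^2$ is \emph{forbidden} for $B$ if at least one of the following holds:
\begin{enumerate}[label=(F\arabic*)]
\item $\pi_{\sigma'}(v)$ and $\pi_{\sigma'}(v')$ are $\calB_{i',\sigma'}$-collinear for some $i'\ne i$ and $\sigma'\in\{1,2\}$;\label{F1}
\item $\pi_{3-\sigma}(v)$ and $\pi_{3-\sigma}(v')$ are $\calB_{i,3-\sigma}$-close;\label{F2}
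\item $\pi_\sigma(v)$ and $\pi_\sigma(v')$ are $\calB_{<B}$-close.\label{F3}
\end{enumerate}
This relation is symmetric and reflexive. The block $B$ \emph{creates} the edge $vv'$ if $(v,v')$ is not forbidden for $B$, and $\pi_\sigma(v)$ and $\pi_\sigma(v')$ are clean points in different parts of $B$. Let $G_i$ be the graph on $V$ whose edges are those created by the blocks of $\calB_{i,1}$ and $\calB_{i,2}$.

\begin{lemma}\label{lem:free}
The graphs $G_1,\dots,G_r$ are pairwise edge-disjoint and $K_{k+1}$-free.
\end{lemma}

\begin{proof}
By \ref{F1}--\ref{F3}, no edge is created by two blocks. In particular the graphs are edge-disjoint.

Consider a triangle in $G_i$. Two of its edges come from the same sequence $\calB_{i,\sigma}$, and by \ref{F2} so does the third. Let $B$ be the last block in this sequence that creates an edge of the triangle. By \ref{F3}, the other two edges cannot both come from earlier blocks. So $B$ creates at least two of the edges, and all three vertices are mapped to clean points of $B$. These points are distinct, because every edge coming from $\calB_{i,\sigma}$ has ends with distinct images. By cleanness no earlier block contains two of them, and therefore $B$ creates all three edges.

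It follows that all edges of a clique in $G_i$ are created by one block. The vertices of the clique are then mapped to different parts of that block, so there are at most $k$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix $i$, $\sigma$, and a set $U\subseteq V$ of size $u$ on which $\pi_\sigma$ is injective. Reveal all blocks outside $\calB_{i,\sigma}$, and then the blocks of $\calB_{i,\sigma}$ in order. For $B\in\calB_{i,\sigma}$, let $\mathcal D_B$ be the event that at most $u^2/(8k)$ pairs in $U^2$ are forbidden for $B$, and that every point is $\calB_{<B}$-collinear with at most $4dh$ points. This event and the forbidden pairs are determined before $B$ is revealed. Since $(2\cdot73+2\cdot5200)\delta\le1/(8k)$, Lemma \ref{lem:sparse} shows that \ref{P1}--\ref{P3} imply $\mathcal D_B$ for every $B$.

Condition on a history before $B$ in which $\mathcal D_B$ holds. We claim that $B$ creates a $K_k$ inside $U$ with probability at least $1-1/k$. Let $U'$ be the set of vertices of $U$ that form a forbidden pair with at most $u/(4k)$ vertices of $U$. Then $|U'|\ge u/2$. For $a=1,\dots,k$, reveal $B^a$ and try to choose $v_a\in U'$ such that $\pi_\sigma(v_a)\in B^a$ and $v_a$ forms no forbidden pair with $v_1,\dots,v_{a-1}$. At least $u/4$ vertices of $U'$ meet the last requirement, and their images are distinct. Each step therefore fails with probability at most $\exp(-\theta u/(4k))=k^{-3}$.

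The probability that some point of $\pi_\sigma(U)$ lies in $B$ without being clean is at most
\[u(1+4dh)\theta^2=r^{-1/4+o(1)}\le\frac1{2k}.\]
If this does not happen and all $k$ steps succeed, then $B$ creates a clique on $v_1,\dots,v_k$. As $k^{-2}+1/(2k)\le1/k$, the claim follows.

Applying the claim to the $M$ blocks in turn, we obtain
\[\PP\bigl(\mathcal D_B\text{ holds for all $B\in\calB_{i,\sigma}$, and $U$ is $K_k$-free in $G_i$}\bigr)\le k^{-M}\le r^{-3u}.\]
There are at most $2r\binom nu\le2r(10er)^u=o(r^{3u})$ choices for $(i,\sigma,U)$. By Lemma \ref{lem:typical}, with probability $1-o(1)$ every such $U$ contains a $K_k$ in every $G_i$. By Lemma \ref{lem:maps}, so does every set of $10u=n/r$ vertices. Lemmas \ref{lem:density} and \ref{lem:free} now give $P_r(k)\le n\le2\cdot10^9\,k^3r^2\ln k\ln r$.
\end{proof}

The two constructions combine as follows. Together with Lemma \ref{lem:packing} and Corollary \ref{cor:knownlower}, this proves Theorems \ref{thm:main} and \ref{thm:fixed}.

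\begin{cor}
There is an absolute constant $C$ such that for all $r,k\ge2$,
\[P_r(k)\le Ck^2r^2\min\{\ln^2(kr),\ k\ln k\ln r\}.\]
\end{cor}

\begin{proof}
Suppose that $k\ge k_0$ and $k\ln k\ge200\ln(kr)$. Then $\ln^2(kr)\le2\ln^2k+2\ln^2r=O(k\ln k\ln r)$, so the result follows from Theorem \ref{thm:large}.

In all other cases $k\ln k=O(\ln r)$, and hence $k\ln k\ln r=O(\ln^2(kr))$. Theorem \ref{thm:small} applies to all but finitely many of these pairs $(k,r)$, and the remaining ones are covered by increasing $C$.
\end{proof}

\section{The lower bound}\label{sec:lower}

As in \cite{FGLPS,AMSV}, we remove one colour at a time together with a large $K_k$-free set. The new step is the way this set is found. If the sparsest colour has no large $K_k$-free set, then it has so many cliques that it is almost complete on some sets whose size is of order $kr$. A typical other colour has very small degrees inside these sets, and we can combine many of them without creating a $K_k$ in that colour.

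We find the almost complete sets with the algorithm of Kleitman and Winston \cite{KW}; a similar count was used in Ramsey theory by Alon and R\"odl \cite{AR}. Let $k_1$ be a sufficiently large absolute constant, and put
\[L=\lfloor kr/400\rfloor,\qquad\eta=\frac{7\ln^2k}{k}.\]

\begin{lemma}\label{lem:KW}
Let $k\ge k_1$ and $r\ge16$. If a graph $F$ has at most $k^2r$ vertices and at least $(r/16)^{k-1}$ copies of $K_{k-1}$, then some set of $L$ vertices spans at most $\eta\binom L2$ non-edges.
\end{lemma}

\begin{proof}
Suppose not. By averaging, every set $A$ of more than $L$ vertices contains a vertex with at least $\eta(|A|-1)$ non-neighbours among the other vertices of $A$. Fix such a vertex $z(A)$ for each $A$.

Given a clique $K$ of size $k-1$, start with $A=V(F)$ and $S=\varnothing$, and repeat the following while $|A|>L$. If $z(A)\notin K$, delete it from $A$. If $z(A)\in K$, add it to $S$, and delete it and its non-neighbours from $A$. At the end we have $S\subseteq K\subseteq S\cup A$ and $|A|\le L$. The final set $A$ is determined by the final set $S$, since running the procedure with $S$ in place of $K$ leads to the same decisions.

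Each addition to $S$ multiplies $|A|$ by at most $1-\eta$. Let $j=\lfloor k/(3\ln k)\rfloor$. Then $\eta j\ge2\ln k$, so $(1-\eta)^jk^2r\le r\le L$, and hence $|S|\le j$. For $a\le j$ we have $k-1-a\ge k/2$, and $2eL/k\le r/64$. So the number of copies of $K_{k-1}$ is at most
\[\sum_{a=0}^j(k^2r)^a\binom L{k-1-a}\le\sum_{a=0}^j(k^2r)^a\Bigl(\frac r{64}\Bigr)^{k-1-a}\le k\,(64k^2)^j\Bigl(\frac r{64}\Bigr)^{k-1}.\]
As $k(64k^2)^j\le k\cdot k^{3j}\le ke^k<4^{k-1}$, this contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:step}
There is an absolute constant $\varepsilon\in(0,10^{-3})$ with the following property. Let $k\ge2$ and $r\ge16$, and let $G_1,\dots,G_r$ be pairwise edge-disjoint graphs on the same $n\le\varepsilon k^2r^2/\ln^2k$ vertices. Then some $G_i$ has a $K_k$-free set of at least $2n/r$ vertices.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$ and that $G_1$ has average degree at most $n/r$. If $k<k_1$, then $n\le r^2/4$ provided $\varepsilon$ is small enough. Tur\'an's theorem then gives an independent set in $G_1$ of size at least $n/(1+n/r)\ge2n/r$.

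Now let $k\ge k_1$, and suppose that every $K_k$-free set in $G_1$ has fewer than $2n/r$ vertices. The set $W_0$ of vertices of degree at most $2n/r$ in $G_1$ has size at least $n/2$. Let $W\subseteq W_0$ be any subset with $|W|\ge n/4$, and let $X$ be the number of copies of $K_k$ in $G_1[W]$. Keep each vertex of $W$ independently with probability $16/r$, and then delete one vertex from each surviving copy. The result is $K_k$-free, so taking expectations gives
\[\frac{4n}r-\Bigl(\frac{16}r\Bigr)^kX\le\frac{2n}r,\qquad\text{that is,}\qquad X\ge\frac n8\Bigl(\frac r{16}\Bigr)^{k-1}.\]
Some vertex of $W$ thus lies in at least $kX/n\ge(r/16)^{k-1}$ of these copies. Its neighbourhood in $G_1[W]$ has at most $2n/r\le k^2r$ vertices. By Lemma \ref{lem:KW}, the set $W$ contains $L$ vertices spanning at most $\eta\binom L2$ non-edges of $G_1$.

Let $T=\lceil4n/(rL)\rceil$. Since $(T-1)L<4n/r\le n/4$, we can apply this repeatedly to find pairwise disjoint $L$-sets $A_1,\dots,A_T$, each spanning at most $\eta\binom L2$ non-edges of $G_1$. By edge-disjointness, there is an $i\ne1$ for which the disjoint union $F$ of the graphs $G_i[A_1],\dots,G_i[A_T]$ has average degree at most
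\[\frac{\eta L}{r-1}\le\frac{\ln^2k}{50}.\]
Let $U$ be the set of vertices of $F$ whose degree in $F$ is at most $(\ln^2k)/25$. Then $|U|\ge TL/2\ge2n/r$.

A clique of $G_i[U]$ meets each $A_a$ in at most $1+(\ln^2k)/25\le(\ln^2k)/20$ vertices. Since $L\ge kr/500$, its size is at most
\[T\cdot\frac{\ln^2k}{20}\le\Bigl(1+\frac{2000n}{kr^2}\Bigr)\frac{\ln^2k}{20}\le\frac{\ln^2k}{20}+100\varepsilon k<k.\]
Hence $U$ is $K_k$-free in $G_i$.
\end{proof}

By Lemma \ref{lem:packing}, the next statement implies Theorem \ref{thm:lower}.

\begin{cor}\label{cor:partition}
Let $r,k\ge2$, and let $G_1,\dots,G_r$ be pairwise edge-disjoint graphs on a set $V$ of size $n\le\varepsilon k^2r^2/\ln^2k$. Then there is a partition $V=V_1\cup\dots\cup V_r$ in which each $V_i$ is $K_k$-free in $G_i$. In particular, $P_r(k)>\varepsilon k^2r^2/\ln^2k$.
\end{cor}

\begin{proof}
We use induction on $r$. If $r<16$, then $n<k^2$ and the two-colour argument of \cite{BEL} applies. Take a maximal family of vertex-disjoint copies of $K_k$ in $G_1$, let $V_2$ be their union, and let $V_1=V\setminus V_2$. Then $V_1$ is $K_k$-free in $G_1$. The family has at most $k-1$ members, each independent in $G_2$, so $V_2$ is $K_k$-free in $G_2$.

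If $r\ge16$, let $V_i$ be the set given by Lemma \ref{lem:step}. At most $(1-2/r)n\le\varepsilon k^2(r-1)^2/\ln^2k$ vertices remain, and we apply the induction hypothesis to the other $r-1$ graphs on these vertices.
\end{proof}

\section{Concluding remarks}

Corollary \ref{cor:partition} does not assume that the graphs are $K_{k+1}$-free. It therefore also applies to the semisaturation number $\mathrm{ssat}_r(K_k)$ of \cite{DKMTWZ}, the least order of an $r$-edge-coloured complete graph in which every extension by one vertex creates a new monochromatic $K_k$. We obtain $\mathrm{ssat}_r(K_k)=\Omega(k^2r^2/\ln^2k)$ for $k\ge3$. This is within a factor $O(\ln^2k)$ of the upper bound $4(k-2)^2r^2$ from \cite{AMSV}.

Theorem \ref{thm:large} can be sharpened when $\Lambda=\ln(kr)\le\sqrt k$. In that case its proof needs from \eqref{eq:rho} only that $\rho\le1/(50r)$ and $\tau\le(\ln k)/10$. These inequalities, and $h\le q$, already hold with $Q=1050\,kr\Lambda$. This gives the following.

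\begin{thm}
If $k$ is sufficiently large, $r\ge2$ and $\ln(kr)\le\sqrt k$, then
\[s_r(K_{k+1})\le10500\,k^2r^2\ln k\ln(kr).\]
\end{thm}

For fixed $r\ge3$ our upper bound has the same order as Theorem \ref{thm:HRS}, so the gap between $k^2$ and $k^2\ln^2k$ remains. Both logarithms arise because a line needs about $k\ln k$ randomly labelled points before all $k$ labels appear. We do not know whether this loss can be avoided.

\begin{question}
Is $s_r(K_k)=\Theta(k^2r^2\ln r)$, uniformly for all $r\ge2$ and $k\ge3$?
\end{question}

\end{document}
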